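# Complete connections on $\mathfrak g$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Michor proved that a locally trivial $\mathfrak g$-manifold with a complete principal connection is associated to a principal bundle, provided that the holonomy Lie algebra consists of complete vector fields. We give a short proof based on the Frobenius theorem. The principal bundle is a leaf of a foliation of the $\mathfrak g$-manifold, and the structure group is the intersection of this leaf with one fiber. The assumption on the holonomy Lie algebra is not used, and it turns out to hold automatically.

### Table of contents

1. Introduction
2. Locally trivial $\mathfrak g$-manifolds and flows
3. The holonomy leaf
4. The principal bundle
5. Holonomy and completeness

## 1. Introduction

Let a Lie algebra $\mathfrak g$ act on a manifold $M$ so that the orbits are the fibers of a locally trivial projection $p:M\to N$ with standard fiber $S$. A principal connection on $M$ is a $\mathfrak g$-invariant projection $\Phi$ onto the vertical bundle. The action need not come from a Lie group, so no structure group is given. Nevertheless Alekseevsky and Michor [1], Theorem 6.7, proved the following. If $\Phi$ is complete and its holonomy Lie algebra consists of complete vector fields, then $M$ is associated to a principal bundle, and $\Phi$ is induced by an irreducible principal connection. We reprove this theorem, without the second assumption.

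The proof in [1] shows that the holonomy Lie algebra is finite dimensional and then appeals to a theorem on general fiber bundles, [6], 9.11; the same method is used in [8], 3.6. There the holonomy algebra is integrated by the theorem of Palais [9], and a curvature computation along homotopies places the restricted holonomy group inside the resulting Lie group. After that one passes to the full holonomy group, builds a cocycle from radial parallel transports, and examines the Christoffel forms in the new atlas. For $\mathfrak g$-manifolds none of these steps is necessary. A parallel transport is determined by its value at one point, so the principal bundle can be found inside $M$.

The paper is arranged as follows. Section 2 contains the definitions and two elementary lemmas on flows. In section 3 we show that the points which can be reached from a point $o\in S\subset M$ along horizontal curves form a leaf $P$ of a regular foliation. In section 4 we define a smooth product $P\times S\to M$ and put $H=P\cap S$. This one product gives the multiplication of $H$, its actions on $P$ and on $S$, and the isomorphism $P\times_HS\cong M$. This proves the main result, theorem 4.3. Section 5 is not needed for the proof. It identifies $H$ and its Lie algebra with the holonomy group and the holonomy algebra, and it discusses the hypotheses.

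Several of the ideas are classical. For a given principal bundle, the set of points reachable along horizontal curves is the holonomy bundle of [2] and [5], II.7. The distribution in section 3 is the one from the orbit theorem of Stefan [10] and Sussmann [11]; here it has constant rank, so we do not need their theorem. For the use of such orbits in holonomy theory see [3] and [7]. Identifying a group of automorphisms with one of its orbits is the idea of Kobayashi's theorem on parallelisms, [4], I.3.2, and its infinitesimal form for $\mathfrak g$-manifolds is [1], 5.9. What we add is the observation that these ideas, applied in $M$ itself, produce the group and the bundle together.

## 2. Locally trivial $\mathfrak g$-manifolds and flows

Manifolds are smooth, Hausdorff and second countable. The local flow of a vector field $Y$ is denoted by $\mathrm{Fl}^Y_t$.

**2.1. The setting.** A *$\mathfrak g$-manifold* is a manifold $M$ with a Lie algebra homomorphism $\zeta:\mathfrak g\to\mathfrak X(M)$. A mapping of $\mathfrak g$-manifolds is *equivariant* if it relates the fields $\zeta_X$ for each $X\in\mathfrak g$. We assume that $M$ is *locally trivial*: there is a surjective submersion $p:M\to N$ which, locally over $N$, is equivariantly isomorphic to $U\times S\to U$, where $S$ is a connected $\mathfrak g$-manifold on which the $\zeta_X$ span every tangent space. Thus the fibers $M_x$ are connected and the $\zeta_X$ span the vertical bundle $\ker Tp$. We write $Z_{\mathfrak X(S)}(\mathfrak g)$ for the Lie algebra of vector fields on $S$ which commute with all $\zeta_X$.

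A *principal connection* is a fiberwise linear projection $\Phi$ of $TM$ onto $\ker Tp$ with $\mathcal L_{\zeta_X}\Phi=0$ for all $X$. Vectors in $\ker\Phi$ are *horizontal*, and $C\xi$ is the horizontal lift of $\xi\in\mathfrak X(N)$. The connection is *complete* if every smooth curve in $N$ has a horizontal lift, on its whole domain, through any prescribed point above it.

From now on $\Phi$ is a complete principal connection and $N$ is connected, as in the proof in [1] (see 5.3 for disconnected $N$). Then $M$ is connected too. We fix $x_0\in N$, identify $S$ equivariantly with $M_{x_0}$, and fix a point $o\in S$.

**2.2. Lemma.** *Let $\mathcal F$ be a set of vector fields which span every tangent space of a connected manifold $Q$, and let $a,b\in Q$. Then there are a composition*
$$\varphi_t=\mathrm{Fl}^{Y_1}_{t_1}\circ\dots\circ\mathrm{Fl}^{Y_m}_{t_m},\qquad Y_i\in\mathcal F,$$
*an open neighborhood $V$ of $b$, and a smooth mapping $t:V\to\mathbb R^m$, such that $\varphi_{t(s)}(a)=s$ for all $s\in V$. In particular, compositions of local flows of fields in $\mathcal F$ act transitively on $Q$.*

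*Proof.* Choose $Y_1,\dots,Y_k\in\mathcal F$ whose values at $b$ form a basis of $T_bQ$. By the inverse function theorem,
$$(t_1,\dots,t_k)\mapsto \mathrm{Fl}^{Y_1}_{t_1}\circ\dots\circ\mathrm{Fl}^{Y_k}_{t_k}(b)$$
is a diffeomorphism from a neighborhood of $0$ onto a neighborhood $V$ of $b$. Since $b$ is arbitrary, all orbits under compositions of local flows are open, so there is only one. Now precompose with a fixed composition of flows which takes $a$ to $b$. ∎

**2.3. Lemma.** *If $\xi\in\mathfrak X(N)$ has compact support, then $C\xi$ is complete and commutes with every $\zeta_X$.*

*Proof.* The integral curves of $C\xi$ are the horizontal lifts of those of $\xi$, so they exist for all times. The bracket $[\zeta_X,C\xi]$ is $p$-related to $[0,\xi]=0$, so it is vertical. It is also horizontal, since
$$0=(\mathcal L_{\zeta_X}\Phi)(C\xi)=[\zeta_X,\Phi C\xi]-\Phi[\zeta_X,C\xi]=-\Phi[\zeta_X,C\xi].\qquad ∎$$

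Below, $\xi$ and $\eta$ always denote compactly supported vector fields on $N$. Their lifts span $\ker\Phi$ at each point. Let $\mathcal G$ be the abstract group of diffeomorphisms of $M$ generated by all $\mathrm{Fl}^{C\xi}_t$. Each $f\in\mathcal G$ is equivariant and maps fibers onto fibers.

## 3. The holonomy leaf

**3.1. The Frobenius theorem.** We use it in the following standard form, see [12], 1.60–1.64. An involutive subbundle $D\subset TM$ partitions $M$ into *leaves*, its maximal connected integral manifolds. A piecewise smooth curve tangent to $D$ stays in one leaf. Each leaf is an injectively immersed, second countable manifold, and it is *initial*: a smooth mapping into $M$ with values in the leaf is smooth into the leaf.

**3.2. Proposition.** *The orbit $P=\mathcal G(o)$ is a leaf of an involutive subbundle $D\subset TM$ which contains $\ker\Phi$. The mapping $p|P:P\to N$ is a surjective submersion.*

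*Proof.* Let $\mathcal D$ be the set of all vector fields $f_*C\xi$ with $f\in\mathcal G$, and let $D_u\subset T_uM$ be the span of their values at $u$. Then $D\supset\ker\Phi$. The flow $f\circ\mathrm{Fl}^{C\xi}_t\circ f^{-1}$ of such a field lies in $\mathcal G$.

The group $\mathcal G$ permutes $\mathcal D$. Each field in $\mathcal D$ commutes with each $\zeta_X$, by 2.3 and the equivariance of $f$. Hence the local flows of the $C\xi$ and of the $\zeta_X$ preserve $D$. These fields span $TM$, so by 2.2 the rank of $D$ is constant. Thus $D$ is a subbundle, with local frames taken from $\mathcal D$. It is involutive, since for $Y,Z\in\mathcal D$ we have $(\mathrm{Fl}^Y_t)^*Z\in\mathcal D$, and so
$$[Y,Z](u)=\tfrac{d}{dt}\big|_0\big((\mathrm{Fl}^Y_t)^*Z\big)(u)\in D_u.$$

Let $L$ be the leaf through $o$. Integral curves of the $C\xi$ stay in leaves, so $\mathcal G(o)\subset L$. The fields in $\mathcal D$ restrict to $L$ and span $TL$, and their flows lie in $\mathcal G$. So 2.2 gives $L=\mathcal G(o)$.

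Finally, $p|P$ is a submersion because $D\supset\ker\Phi$. It is surjective by 2.2 applied to the fields $\xi$ on $N$, since $\mathrm{Fl}^{C\xi}_t$ covers $\mathrm{Fl}^\xi_t$. ∎

We put
$$H:=P\cap S=(p|P)^{-1}(x_0).$$
This is a closed embedded submanifold of $P$, so it is initial in $M$ as well.

## 4. The principal bundle

**4.1. Lemma.** *The rule*
$$u\cdot s:=f(s),\qquad\text{where } f\in\mathcal G \text{ and } f(o)=u,$$
*defines a smooth mapping $P\times S\to M$. For $u\in P$, $s\in S$ and $h\in H$ it has the following properties:*

(a) *$s\mapsto u\cdot s$ is an equivariant diffeomorphism $S\to M_{p(u)}$. Moreover $u\cdot o=u$ and $o\cdot s=s$.*

(b) *$f(u\cdot s)=f(u)\cdot s$ for all $f\in\mathcal G$.*

(c) *$u\cdot s\in P$ if and only if $s\in H$.*

(d) *$(u\cdot h)\cdot s=u\cdot(h\cdot s)$.*

*Proof.* Let $b\in S$. Apply 2.2 to the fields $\zeta_X$ on $S$, with $a=o$, and regard $\varphi_t$ as a composition of flows of the $\zeta_X$ on $M$. An equivariant diffeomorphism $f$ maps integral curves of each $\zeta_X$ to integral curves of the same field. So if $f(o)=u$ and $s\in V$, then $\varphi_{t(s)}(u)$ is defined, and
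$$f(s)=f\big(\varphi_{t(s)}(o)\big)=\varphi_{t(s)}(u).$$
The right hand side does not involve $f$, and it is smooth in $(u,s)\in P\times V$. Thus the product is well defined and smooth.

Properties (a) and (b) are immediate from the definition, and (c) holds because $f(P)=P$ for $f\in\mathcal G$. For (d), write $u=f(o)$ and use (b):
$$(u\cdot h)\cdot s=f(h)\cdot s=f(h\cdot s)=u\cdot(h\cdot s).\qquad ∎$$

**4.2. Division.** Consider the smooth mapping
$$P\times S\to P\times_NM,\qquad (u,s)\mapsto(u,u\cdot s).$$
It commutes with the submersions onto $P$, and by (a) it is a diffeomorphism on each fiber. So it is bijective with invertible derivative, hence a diffeomorphism. Therefore the equation
$$u\cdot\tau(u,v)=v$$
defines a smooth mapping $\tau:P\times_NM\to S$. By (c), $\tau(u,v)\in H$ if and only if $v\in P$.

A connection on a principal bundle is called *irreducible* if any two points of the total space can be joined by a piecewise smooth horizontal curve. Over a connected base this means that the holonomy group is the whole structure group.

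**4.3. Theorem.** *Let $p:M\to N$ be a locally trivial $\mathfrak g$-manifold with standard fiber $S$ and connected base, and let $\Phi$ be a complete principal connection on $M$. Then there are a finite dimensional Lie group $H$ with Lie algebra $\mathfrak h$, a smooth left action of $H$ on $S$, and a principal $H$-bundle $P\to N$ with an irreducible principal connection form $\omega$, such that:*

1. *$H$ acts on $S$ by $\mathfrak g$-equivariant diffeomorphisms, and the fundamental vector fields of this action define an injective anti homomorphism $\mathfrak h\to Z_{\mathfrak X(S)}(\mathfrak g)$.*
2. *$P\times_HS$ and $M$ are isomorphic as bundles over $N$, by a $\mathfrak g$-equivariant isomorphism.*
3. *Under this isomorphism $\Phi$ is the connection induced by $\omega$.*

*Proof.* We take $P$ and $H$ from section 3. The letters (a)–(d) refer to 4.1.

*The group.* By (a), (c) and (d), the product makes $H$ a monoid with unit $o$. Each $h\in H$ has the right inverse $\tau(h,o)\in H$, so $H$ is a group. Multiplication and inversion are smooth into $M$, hence into the initial submanifold $H$. Thus $H$ is a Lie group. For the same reasons the product restricts to a smooth right action $P\times H\to P$ and a smooth left action $H\times S\to S$.

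For $A\in\mathfrak h=T_oH$ let $\hat A(s)=\frac d{dt}\big|_0\exp(tA)\cdot s$. As for every left action, $A\mapsto\hat A$ is an anti homomorphism. By (a), $H$ acts equivariantly, so $\hat A\in Z_{\mathfrak X(S)}(\mathfrak g)$. Since $h\cdot o=h$, we have $\hat A(o)=A$ in $T_oH\subset T_oS$, which gives injectivity. This proves (1).

*The bundles.* The surjective submersion $p|P$ has a smooth local section $\sigma:U\to P$ near each point of $N$. The mappings
$$(x,s)\mapsto\sigma(x)\cdot s,\qquad v\mapsto\big(p(v),\tau(\sigma(p(v)),v)\big)\tag{$*$}$$
are mutually inverse diffeomorphisms between $U\times S$ and $p^{-1}(U)$. By (c), and because $P$ and $H$ are initial, they restrict to diffeomorphisms between $U\times H$ and $P|U$. These respect the right $H$-actions by (d). So $P\to N$ is a principal $H$-bundle.

Again by (d), the product factors to a mapping $P\times_HS\to M$ over $N$. In the chart $(x,s)\mapsto[\sigma(x),s]$ of the associated bundle this mapping is the first diffeomorphism in $(*)$, and it is equivariant by (a). This proves (2).

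*The connection.* For $s\in S$ let $r_s:P\to M$ be given by $r_s(u)=u\cdot s$. Put $f=\mathrm{Fl}^{C\xi}_t$ in (b) and differentiate at $t=0$:
$$Tr_s\big(C\xi(u)\big)=C\xi(u\cdot s).\tag{$**$}$$
The subbundle $(\ker\Phi)|P\subset TP$ is complementary to the fibers of $P$. By $(**)$ with $s\in H$ it is invariant under the principal action. So it is the kernel of a principal connection form $\omega$ on $P$.

By definition, the horizontal space of the induced connection at $u\cdot s$ is $Tr_s(\ker\omega_u)$. By $(**)$ this equals $\ker\Phi_{u\cdot s}$, which proves (3). Finally $P=\mathcal G(o)$, so every point of $P$ is joined to $o$ by finitely many integral curves of fields $C\xi$. Hence $\omega$ is irreducible. ∎

## 5. Holonomy and completeness

Let $\mathrm{Pt}_c:S\to M_{c(1)}$ be the parallel transport along a piecewise smooth curve $c:[0,1]\to N$ with $c(0)=x_0$. The *holonomy group* of $\Phi$ consists of the $\mathrm{Pt}_c$ for loops $c$. The *holonomy Lie algebra*, in the sense of [1], is the closed linear span in $\mathfrak X(S)$ of all fields $\mathrm{Pt}_c^*R(C\xi,C\eta)$, where
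$$R(C\xi,C\eta)=\Phi[C\xi,C\eta]=[C\xi,C\eta]-C[\xi,\eta]$$
is the curvature.

**5.1. Proposition.** *The group $H$, acting on $S$, is the holonomy group of $\Phi$, and the holonomy Lie algebra is $\{\hat A:A\in\mathfrak h\}$. In particular, the holonomy Lie algebra of a complete principal connection always consists of complete vector fields.*

*Proof.* The horizontal lift $\tilde c$ of $c$ starting at $o$ lies in the leaf $P$. By $(**)$, $t\mapsto\tilde c(t)\cdot s$ is the horizontal lift starting at $s$. So $\mathrm{Pt}_c(s)=u\cdot s$ with $u=\tilde c(1)$, and every $u\in P$ occurs, by irreducibility. The loops give exactly the points $u\in H$, and $H$ acts effectively because $h\cdot o=h$.

Let $\Omega=d\omega+\frac12[\omega,\omega]$ be the curvature form of $\omega$. The field $R(C\xi,C\eta)$ is tangent to the fibers of $P$. Its value at $u\in P$ is $\frac d{dt}\big|_0u\cdot\exp(tA)$, where $A=-\Omega_u(C\xi,C\eta)$. By $(**)$ its restriction to $P$ is $r_s$-related to the field itself. So by (d) its value at $u\cdot s$ is $\frac d{dt}\big|_0u\cdot(\exp(tA)\cdot s)$, that is,
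$$\mathrm{Pt}_c^*R(C\xi,C\eta)=\hat A.$$
Thus the holonomy Lie algebra is $\{\hat A:A\in\mathfrak k\}$, where $\mathfrak k\subset\mathfrak h$ is spanned by the values of $\Omega$.

The equality $\mathfrak k=\mathfrak h$ is the Ambrose–Singer theorem [2]. We recall the argument from [5], II.8. Since $\Omega$ is equivariant, $\mathfrak k$ is an ideal. The identity
$$\omega([Y,Z])=Y\omega(Z)-Z\omega(Y)-\Omega(Y,Z)+[\omega(Y),\omega(Z)]$$
then shows that the subbundle $\omega^{-1}(\mathfrak k)\subset TP$ is involutive. It contains $\ker\omega$, so by irreducibility one of its leaves is all of $P$. Being second countable, this leaf has the dimension of $P$. Hence $\mathfrak k=\mathfrak h$. ∎

**5.2. Remark.** Parallel transport on a principal bundle exists along every curve ([5], II.3), so induced connections are complete. Thus theorem 4.3 is sharp: over a connected base, a principal connection on a locally trivial $\mathfrak g$-manifold is induced from a principal bundle if and only if it is complete.

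**5.3. Remark.** Irreducibility presupposes a connected base. If $N$ has several components, theorem 4.3 gives data $H_i,P_i,\omega_i$ over each of them, and the groups $H_i$ may differ. Assertions (1)–(3) can still be had with a single group, as follows.

Let $K$ be the group of all equivariant diffeomorphisms of $S$. By 2.2 a field in $Z_{\mathfrak X(S)}(\mathfrak g)$ is determined by its value at $o$, so this algebra is finite dimensional. For this remark only, we use a theorem of Palais ([9]; see [4], I.3.1). If the generators of the flows contained in a group of diffeomorphisms generate a finite dimensional Lie algebra, then the group is a Lie transformation group, possibly with uncountably many components, and these generators form its Lie algebra.

This applies to $K$. The inclusions $H_i\to K$ are smooth, since they are compatible with the exponential mappings. Replace $K$ by the open subgroup generated by its identity component and the $H_i$, which has countably many components. Now extend the structure group of each $P_i$ to $K$. This changes neither the associated bundle nor the induced connection.

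## References

[1] D. V. Alekseevsky, P. W. Michor, *Differential geometry of $\mathfrak g$-manifolds*, Differential Geom. Appl. **5** (1995), 371–403; arXiv:math/9309214.

[2] W. Ambrose, I. M. Singer, *A theorem on holonomy*, Trans. Amer. Math. Soc. **75** (1953), 428–443.

[3] Y. Chitour, E. Grong, F. Jean, P. Kokkonen, *Horizontal holonomy and foliated manifolds*, arXiv:1511.05830.

[4] S. Kobayashi, *Transformation groups in differential geometry*, Springer, 1972.

[5] S. Kobayashi, K. Nomizu, *Foundations of differential geometry*, Vol. I, Interscience, 1963.

[6] I. Kolář, P. W. Michor, J. Slovák, *Natural operations in differential geometry*, Springer, 1993.

[7] B. McKay, *An introduction to Cartan geometries*, arXiv:2302.14457.

[8] P. W. Michor, *The relation between systems and associated bundles*, Ann. Mat. Pura Appl. (4) **163** (1993), 385–399; arXiv:math/9203202.

[9] R. S. Palais, *A global formulation of the Lie theory of transformation groups*, Mem. Amer. Math. Soc. **22** (1957).

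[10] P. Stefan, *Accessible sets, orbits, and foliations with singularities*, Proc. London Math. Soc. (3) **29** (1974), 699–713.

[11] H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. **180** (1973), 171–188.

[12] F. W. Warner, *Foundations of differentiable manifolds and Lie groups*, Graduate Texts in Mathematics 94, Springer, 1983.
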